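\documentclass[12pt, a4paper, abstract=true]{scrartcl}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\LLip}{L\text{-}\operatorname{Lip}}
\newcommand{\Symb}{\operatorname{Symb}}
\newcommand{\Op}{\operatorname{Op}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main Result}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform $K$-homology classes of elliptic operators
from one resolvent estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Engel's theorem on the existence of uniform
$K$-homology classes of elliptic uniform pseudodifferential operators and on
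their invariance under changes of lower order. Both parts follow from one
elementary norm estimate for $\arctan(P/r)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Index theory in its $K$-homological form begins by attaching a class $[P]$ to an
elliptic operator $P$. On a non-compact manifold of bounded geometry one can ask
that the compactness conditions defining this class hold uniformly over the
manifold. This leads to the uniform $K$-homology of \v{S}pakula \cite{spakula},
who constructed such classes for operators of Dirac type. Engel
\cite[Theorem~9.2 and Proposition~9.3]{engel} extended the construction to
symmetric, elliptic uniform pseudodifferential operators of any positive order
$k$, and proved that the principal symbol determines the class. Our goal is a
simpler proof of his result.

The class is represented by $\chi(P)$, where $\chi$ is a normalizing function.
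There are two difficulties: the commutators of $P$ with functions are unbounded
if $k>1$, and so are perturbations of $P$ of lower order. Engel handles the first
by means of the quasilocality of the wave operators $e^{itP}$, a functional
calculus for symbols on $\IR$, a uniform version of Kasparov's lemma and the
integral formula of Baaj and Julg \cite{baaj_julg}. For the second he uses the
invariance of uniform $K$-homology under weak homotopies, which is a separate
theorem \cite[Theorem~3.30]{engel_index}.

Another line of work treats such operators abstractly. Wahl \cite{wahl}, Grensing
\cite{grensing} and Goffeng--Mesland \cite[Appendix~A]{gm} obtain ordinary
Fredholm modules from a bound on $[P,f](1+P^2)^{-1/2+1/(2k)}$; see also
\cite[Section~1.6]{gmr}. Fries \cite{fries} observed that complex interpolation
gives this bound for properly supported elliptic operators in bounded geometry.
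Lyko \cite[Chapter~6]{lyko} constructs uniform classes for differential operators
on domains with the help of a formal operator calculus, and Engel--Lyko
\cite[Section~5.4]{engel_lyko} treat perturbations of lower order through
resolvent estimates on a scale of spaces and holomorphic functional calculus.
These works also cover Hilbert modules or boundary conditions, which we do not
consider.

We work instead with the normalizing functions
$\chi_r(x)=\frac{2}{\pi}\arctan(x/r)$. If $T$ intertwines two operators $P$ and
$P'$ up to an error of order $k-1$, then the resolvent identity and H\"older's
inequality give
\[\|\chi_r(P')\,T-T\,\chi_r(P)\|
\le C\,r^{-1/k}\,\|P'T-TP\|_{H^{k-1}\to L^2};\]
see Lemma~\ref{lem:key}. Taking for $T$ a function and letting $r$ be large
resolves the first difficulty, because $\chi-\chi_r$ vanishes at infinity. Taking
$T=1$ and $r=1$ resolves the second, because it produces an ordinary operator
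homotopy. We need no wave operators, fractional powers, interpolation spaces or
weak homotopies, and no compactness has to be tracked through an integral. Apart
from textbook analysis we quote only the basic facts on bounded geometry and the
principal symbol calculus of Kordyukov \cite{kordyukov} and Shubin \cite{shubin}.
Engel's proof rests on these as well.

The individual ingredients are classical. Writing the sign of a self-adjoint
operator as an integral of resolvents along the imaginary axis is a standard
device of perturbation theory \cite[Chapter~VI, \S5]{kato}, and commuting under a
resolvent integral is the method of \cite{baaj_julg}. Rescaling an operator to
make commutators small is familiar when $[P,f]$ is bounded; see, e.g.,
\cite[Section~2]{kaad}. Norm continuity of the bounded transform under relatively
bounded perturbations is also known; see \cite{lesch} and
\cite[Corollary~37]{schulz_baldes}. What we add is the observation that the
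single estimate above yields the whole theorem, including its uniformity.

\begin{mainthm*}[Theorem~\ref{thm:module} and Proposition~\ref{prop:symbol}]
Suppose that the manifold $M$ and the $p$-multigraded vector bundle $E\to M$ have
bounded geometry. For every symmetric, elliptic, odd and multigraded uniform
pseudodifferential operator $P$ of order $k\ge1$ on $E$ and every normalizing
function $\chi$, the triple $(L^2(E),\rho,\chi(P))$ is a uniform Fredholm module.
Its class $[P]\in K_p^u(M)$ is independent of $\chi$ and is determined by the
principal symbol of $P$.
\end{mainthm*}

\section{Manifolds of bounded geometry}

Throughout, $M$ is an $m$-dimensional Riemannian manifold without boundary and
$E\to M$ is a Hermitian vector bundle of rank $n$ with a compatible connection.
Both have \emph{bounded geometry}: the injectivity radius of $M$ is positive, and
all covariant derivatives of order $\ge0$ of the two curvature tensors are
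bounded. We write $C_b^\infty(M)$ for the Fr\'echet space of smooth functions
that are bounded together with each of their covariant derivatives.

We recall some standard facts from \cite[Appendix~A1.1]{shubin}. For every small
$\varepsilon>0$ there are a cover of $M$ by balls $B_i=B_{2\varepsilon}(x_i)$ and
a subordinate partition of unity $\varphi_i\ge0$ such that
\begin{itemize}
\item the family $\{\varphi_i\}$ is bounded in $C_b^\infty(M)$, and
\item for every $R$ there is an $N(R)$ such that a set of diameter at most $R$
meets at most $N(R)$ of the balls.
\end{itemize}
Fix one such cover. Normal coordinates and synchronous frames identify each
$E|_{B_i}$ with $B\times\IC^n$, where $B=B_{2\varepsilon}(0)\subset\IR^m$. The
volume densities in these charts are uniformly bounded from above and below. For
$s\in\IZ$ the Sobolev space $H^s$ is the space of distributional sections
obtained by completing $C_c^\infty(E)$ in the norm
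\begin{equation}\label{eq:sobolev}
\|u\|_s^2=\sum_i\int_{\IR^m}(1+|\xi|^2)^s\,|\widehat{\varphi_iu}(\xi)|^2\,d\xi .
\end{equation}
Other covers give equivalent norms, and $\|\cdot\|_0$ is equivalent to the norm
$\|\cdot\|$ of $L^2=L^2(E)$. H\"older's inequality, applied to the sum and the
integral together, gives for $k\ge1$
\begin{equation}\label{eq:hoelder}
\|u\|_{k-1}\le\|u\|_0^{1/k}\,\|u\|_k^{1-1/k}.
\end{equation}

\begin{lem}\label{lem:smooth}
For all $L,\delta>0$ there is a bounded set $\mathcal F\subset C_b^\infty(M)$
such that every $L$-Lipschitz function $f$ with $\|f\|_\infty\le1$ lies within
$\delta$ of an element of $\mathcal F$ in the supremum norm.
\end{lem}

\begin{proof}
For this proof take a partition of unity as above with
$2\varepsilon L\le\delta$. The set
$\mathcal F=\{\sum_ic_i\varphi_i : |c_i|\le1\}$ is bounded in $C_b^\infty(M)$,
and
\[\Big|f(x)-\sum_if(x_i)\varphi_i(x)\Big|
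\le\sum_i\varphi_i(x)\,|f(x)-f(x_i)|\le2\varepsilon L.\qedhere\]
\end{proof}

\section{The uniform pseudodifferential calculus}

Let $\Op^k$ be the space of operators on $C_c^\infty(E)$ that extend to bounded
maps $H^s\to H^{s-k}$ for all $s\in\IZ$. Let $\Symb^k$ be the space of smooth
functions $a(x,\xi)\in\operatorname{End}(E_x)$ on $T^\ast M$ that satisfy
\begin{equation}\label{eq:symbol}
\|D_x^\alpha D_\xi^\beta a(x,\xi)\|\le C^{\alpha\beta}(1+|\xi|)^{k-|\beta|}
\end{equation}
in all charts $B_i$, with constants independent of $i$.

\begin{defn}
A \emph{uniform pseudodifferential operator of order $k\in\IZ$} is a sum
$P=P_{-\infty}+\sum_iP_i$, where $P_{-\infty}\in\bigcap_j\Op^j$ and the $P_i$ are
pseudodifferential operators supported in $B_i$ whose symbols $a_i$ satisfy
\eqref{eq:symbol} with constants independent of $i$.\footnote{In
\cite[Definition~4.1]{engel} the operator $P_{-\infty}$ and its adjoint are in
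addition required to be quasilocal. We will not need this assumption.}

Its \emph{principal symbol} $\sigma(P)$ is the class of $a=\sum_ia_i$ in
$\Symb^k/\Symb^{k-1}$. The operator is \emph{elliptic} if there is a $C$ such
that, whenever $|\xi|>C$, the endomorphism $a(x,\xi)$ is invertible and
$\|a(x,\xi)^{-1}\|\le C(1+|\xi|)^{-k}$.
\end{defn}

For example, a function $f\in C_b^\infty(M)$ acts as an operator of order $0$
with the scalar symbol $f$. The part $\sum_iP_i$ of $P$ has \emph{finite
propagation}, i.e., its kernel is supported within a bounded distance of the
diagonal. For such operators we have the usual symbol calculus.

\begin{prop}[\cite{kordyukov,shubin}]\label{prop:calculus}
Uniform pseudodifferential operators of finite propagation and their principal
symbols do not depend on the choices made, and among these operators the
following holds.
\begin{enumerate}
\item[(a)] An operator of order $k$ lies in $\Op^k$.
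\item[(b)] The map $\sigma$ is a linear surjection from the operators of order
$k$ onto $\Symb^k/\Symb^{k-1}$, and its kernel consists of the operators of order
$k-1$.
\item[(c)] If $P$ and $Q$ have orders $k$ and $l$, then $QP$ has order $k+l$ and
$\sigma(QP)=\sigma(Q)\sigma(P)$.
\end{enumerate}
\end{prop}

This is the Euclidean calculus \cite[Section~18.1]{hoermander} applied chart by
chart. The constants are uniform because each depends on only finitely many
seminorms of the symbols and transition functions, and because each ball meets a
bounded number of the others.

\begin{lem}\label{lem:lower}
Let $P$ and $P'$ be uniform pseudodifferential operators of order $k$.
\begin{enumerate}
\item[(a)] We have $P\in\Op^k$. If $\sigma(P)=\sigma(P')$, then
$P'-P\in\Op^{k-1}$.
\item[(b)] For every bounded set $\mathcal F\subset C_b^\infty(M)$ there is a $c$
such that $\|[P,f]u\|\le c\|u\|_{k-1}$ for all $f\in\mathcal F$ and $u\in H^k$.
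\end{enumerate}
\end{lem}

\begin{proof}
Terms containing $P_{-\infty}$ or $P'_{-\infty}$ lie in every $\Op^j$. So
Proposition~\ref{prop:calculus} gives (a), and also $[P,f]\in\Op^{k-1}$ for
$f\in C_b^\infty(M)$. The linear map $f\mapsto[P,f]$ from $C_b^\infty(M)$ to the
bounded operators $H^{k-1}\to L^2$ has closed graph: if $f_j\to0$ and
$u\in C_c^\infty(E)$, then $Pf_ju$ and $f_jPu$ both tend to $0$ in $L^2$. Hence
it is continuous, which proves (b).
\end{proof}

\section{Uniformly approximable families}

Denote by $\LLip_R(M)$ the set of $L$-Lipschitz functions $f$ with
$\|f\|_\infty\le1$ whose support is compact and has diameter at most $R$.
Functions act on $L^2$ by multiplication. We call this representation $\rho$ and
usually omit it from the notation.

\begin{defn}[\cite{spakula,engel}]
A family of bounded operators is \emph{uniformly approximable} if for each
$\delta>0$ there is an $N$ such that every member lies within $\delta$ of an
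operator of rank at most $N$.

A bounded operator $T$ on $L^2$ is \emph{uniformly locally compact} if
$\{fT,Tf : f\in\LLip_R(M)\}$ is uniformly approximable for all $L,R>0$. It is
\emph{uniformly pseudolocal} if the same holds for $\{[T,f] : f\in\LLip_R(M)\}$.
\end{defn}

Uniform approximability is preserved by taking adjoints, by forming sums with a
bounded number of terms, and by multiplying with operators of uniformly bounded
norm. It is also a closed condition:
\begin{itemize}
\item[($\ast$)] A family is uniformly approximable if, for every $\delta>0$, it
lies in the $\delta$-neighbourhood of some uniformly approximable family.
\end{itemize}
All of this is immediate from the definition. In particular, uniformly locally
compact operators are uniformly pseudolocal and form a norm closed subspace.

\begin{lem}\label{lem:rellich}
If an operator $A$ on $L^2$ and its adjoint are both bounded as maps
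$L^2\to H^1$, then $A$ is uniformly locally compact.
\end{lem}

\begin{proof}
Using the chart $B_i$ we factor $\varphi_iA$ as
\[L^2\xrightarrow{\ \varphi_iA\ }H_0^1(B;\IC^n)\hookrightarrow L^2(B;\IC^n)
\longrightarrow L^2,\]
where the last map is extension by zero. The outer maps are bounded uniformly in
$i$, the first one by \eqref{eq:sobolev}. The middle map does not depend on $i$
and is compact by Rellich's theorem. Thus $\{\varphi_iA\}_i$ is uniformly
approximable. For $f\in\LLip_R(M)$ the sum $fA=\sum_if\varphi_iA$ has at most
$N(R)$ non-zero terms, so the operators $fA$ are uniformly approximable too. The
same then holds for $Af=(\bar fA^\ast)^\ast$.
\end{proof}

\section{Symmetric elliptic operators}

In this section and the next, $P$ and $P'$ denote elliptic uniform
pseudodifferential operators of order $k\ge1$ that are symmetric on
$C_c^\infty(E)$. We need one standard consequence of ellipticity, and we include
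its proof.

\begin{lem}\label{lem:selfadjoint}
The operator $P$ with domain $H^k$ is self-adjoint on $L^2$, has $C_c^\infty(E)$
as a core, and satisfies
\begin{equation}\label{eq:elliptic}
\|u\|_k\le C\big(\|u\|+\|Pu\|\big)\qquad\text{for all }u\in H^k.
\end{equation}
\end{lem}

\begin{proof}
Let $a$ represent $\sigma(P)$. Differentiating $a^{-1}a=1$ shows that $a^{-1}$,
cut off to large $|\xi|$, lies in $\Symb^{-k}$. So
Proposition~\ref{prop:calculus} provides a $Q\in\Op^{-k}$ with
$S=1-QP\in\Op^{-1}$.

Suppose that $u\in L^2$ and that $Pu\in H^{-k}$ lies in $L^2$. From $u=QPu+Su$ we
get, successively for $j=0,\dots,k-1$, that $u\in H^{j+1}$ and
$\|u\|_{j+1}\le C(\|Pu\|+\|u\|_j)$. Hence $u\in H^k$ and \eqref{eq:elliptic}
holds.

Since $C_c^\infty(E)$ is dense in $H^k$, it is a core and $P$ is symmetric on
$H^k$. By continuity, $\langle Pu,v\rangle=\langle u,Pv\rangle$ also holds for
$u\in L^2$ and $v\in C_c^\infty(E)$. If $u$ is in the domain of $P^\ast$, this
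gives $Pu=P^\ast u\in L^2$, and therefore $u\in H^k$.
\end{proof}

\section{Functions of elliptic operators}

\begin{lem}\label{lem:c0}
For every $g\in C_0(\IR)$ the operator $g(P)$ is uniformly locally compact.
\end{lem}

\begin{proof}
By norm closedness we may assume that $g$ has compact support. Then $g(P)$ and
$Pg(P)$ are bounded, so $g(P)$ maps $L^2$ boundedly to $H^k\subset H^1$ by
\eqref{eq:elliptic}. The same is true of its adjoint $\bar g(P)$, and
Lemma~\ref{lem:rellich} applies.
\end{proof}

We come to the estimate announced in the introduction. For $r\ge1$ put
\[\chi_r(x)=\frac2\pi\arctan\frac xr.\]

\begin{lem}\label{lem:key}
Let $T$ be a bounded operator on $L^2$ with $TH^k\subset H^k$ and
$\|(P'T-TP)u\|\le c\|u\|_{k-1}$ for all $u\in H^k$. Then
\[\|\chi_r(P')\,T-T\,\chi_r(P)\|\le C_P\,c\,r^{-1/k}\qquad\text{for all }r\ge1,\]
where $C_P$ does not depend on $P'$, $T$, $c$ or $r$.
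\end{lem}

\begin{proof}
For real $\lambda$ with $|\lambda|\ge1$ let $G_\lambda=(P+i\lambda)^{-1}$ and
$G'_\lambda=(P'+i\lambda)^{-1}$. Both have norm at most $|\lambda|^{-1}$, and
$\|PG_\lambda\|\le1$. By \eqref{eq:elliptic} the maps
$G_\lambda\colon L^2\to H^k$ are therefore uniformly bounded, and
\eqref{eq:hoelder} gives
\[\|G_\lambda u\|_{k-1}\le C\,|\lambda|^{-1/k}\,\|u\|\]
with $C$ depending only on $P$. Since $T$ preserves the common domain $H^k$, we
have $G'_\lambda T-TG_\lambda=G'_\lambda(TP-P'T)G_\lambda$, and so
\begin{equation}\label{eq:resolvent}
\|G'_\lambda T-TG_\lambda\|\le C\,c\,|\lambda|^{-1-1/k}.
\end{equation}
For $r'>r$ we have
\[(\chi_r-\chi_{r'})(x)=\frac2\pi\int_r^{r'}\frac{x\,d\lambda}{x^2+\lambda^2}
=\frac1\pi\int_{r\le|\lambda|\le r'}\frac{d\lambda}{x+i\lambda}.\]
This is a Riemann integral in $C_0(\IR)$, so we may substitute $P$ or $P'$ for
$x$. Integrating \eqref{eq:resolvent} yields
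\[\|(\chi_r-\chi_{r'})(P')\,T-T\,(\chi_r-\chi_{r'})(P)\|
\le\frac{2Cc}{\pi}\int_r^\infty\lambda^{-1-1/k}\,d\lambda
=\frac{2kC}{\pi}\,c\,r^{-1/k}.\]
As $r'\to\infty$, the functions $\chi_{r'}$ tend to $0$ pointwise and boundedly.
So $\chi_{r'}(P)$ and $\chi_{r'}(P')$ tend to $0$ strongly, and the norm bound
passes to the limit.
\end{proof}

\section{Review of uniform Fredholm modules}

We use \v{S}pakula's theory \cite{spakula} with the conventions of
\cite[Section~8]{engel}. For $p\ge0$, a \emph{$p$-multigrading} of a Hilbert
space consists of a self-adjoint unitary $\gamma$ and unitaries
$\gamma_1,\dots,\gamma_p$ of square $-1$, such that these $p+1$ operators
anticommute pairwise. An operator is \emph{odd} if it anticommutes with $\gamma$,
and \emph{multigraded} if it commutes with all $\gamma_j$. For $p=-1$ there is no
grading and both conditions are void. The bundle $E$ is $p$-multigraded if it
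carries smooth unitary endomorphisms with these relations. They multigrade $L^2$
and commute with $\rho$.

\begin{defn}
Let $E$ be $p$-multigraded. The triple $(L^2,\rho,F)$ is a \emph{$p$-multigraded
uniform Fredholm module} if $F$ is bounded, odd, multigraded and uniformly
pseudolocal, and if $F-F^\ast$ and $F^2-1$ are uniformly locally compact.
\end{defn}

Modules on other Hilbert spaces are defined in the same way. Their unitary
equivalence classes generate the group $K_p^u(M)$, subject to two relations:
direct sum is addition, and the class is constant along \emph{operator
homotopies}, i.e., families of modules in which only $F$ varies, and does so norm
continuously.

\section{Uniform \texorpdfstring{$K$}{K}-homology classes of elliptic operators}

A \emph{normalizing function} is a smooth odd function
$\chi\colon\IR\to[-1,1]$ that is positive on $(0,\infty)$ and tends to $1$ at
$+\infty$. Each $\chi_r$ is one.

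\begin{thm}\label{thm:module}
Let $E$ be $p$-multigraded, and let $P$ be a symmetric, elliptic, odd and
multigraded uniform pseudodifferential operator of order $k\ge1$ on $E$.

For every normalizing function $\chi$ the triple $(L^2,\rho,\chi(P))$ is a
$p$-multigraded uniform Fredholm module, and all these modules have the same
class $[P]\in K_p^u(M)$.
\end{thm}

\begin{proof}
The operator $\chi(P)$ is self-adjoint, and $\chi(P)^2-1$ is uniformly locally
compact by Lemma~\ref{lem:c0}. The relations $\gamma P\gamma^{-1}=-P$ and
$\gamma_jP\gamma_j^{-1}=P$ hold on the core $C_c^\infty(E)$, hence for the
self-adjoint operator $P$. Since $\chi$ is odd, $\chi(P)$ is odd and multigraded.

To prove uniform pseudolocality, fix $L,R,\delta>0$ and take $\mathcal F$ from
Lemma~\ref{lem:smooth}. Functions $h\in\mathcal F$ preserve $H^k$. By
Lemma~\ref{lem:lower}(b) we may therefore apply Lemma~\ref{lem:key} with $P'=P$
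and $T=h$, with one constant $c$ for all $h$. So there is an $r$ such that
$\|[\chi_r(P),h]\|\le\delta$ for all $h\in\mathcal F$. As $\|\chi_r(P)\|\le1$, it
follows that for all $f\in\LLip_R(M)$
\[\big\|[\chi(P),f]-[(\chi-\chi_r)(P),f]\big\|=\|[\chi_r(P),f]\|\le3\delta.\]
But $\chi-\chi_r\in C_0(\IR)$, so the commutators $[(\chi-\chi_r)(P),f]$ form a
uniformly approximable family by Lemma~\ref{lem:c0}. Since $\delta$ was
arbitrary, ($\ast$) shows that $\chi(P)$ is uniformly pseudolocal.

Finally, the normalizing functions form a convex set, and the segment between two
of them gives an operator homotopy.
\end{proof}

\begin{prop}\label{prop:symbol}
If $P$ and $P'$ are operators of order $k$ as in Theorem~\ref{thm:module} and
$\sigma(P)=\sigma(P')$, then $[P]=[P']$.
\end{prop}

\begin{proof}
The operators $P_t=P+t(P'-P)$, $t\in[0,1]$, all have the same principal symbol,
so they satisfy the hypotheses of Theorem~\ref{thm:module}. By
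Lemma~\ref{lem:lower}(a) there is a $c$ with
$\|(P_t-P_s)u\|\le c\,|t-s|\,\|u\|_{k-1}$. Lemma~\ref{lem:key} with $T=1$ and
$r=1$ gives
\[\|\chi_1(P_t)-\chi_1(P_s)\|\le C_{P_s}\,c\,|t-s|.\]
Thus $t\mapsto\chi_1(P_t)$ is norm continuous at every $s$, and
$(L^2,\rho,\chi_1(P_t))$ is an operator homotopy.
\end{proof}

\section{Final remarks}

\subsection*{Dependence of the module on the symbol}

In the situation of Proposition~\ref{prop:symbol}, the operators $\chi(P)$ and
$\chi(P')$ even differ by a uniformly locally compact operator. Indeed,
Lemma~\ref{lem:key} with $T=1$ shows that $\chi(P')-\chi(P)$ is the norm limit,
as $r\to\infty$, of $(\chi-\chi_r)(P')-(\chi-\chi_r)(P)$, and
Lemma~\ref{lem:c0} applies.

\subsection*{Operators of non-positive order}

Like \cite[Theorem~9.2 and Proposition~9.3]{engel}, our statements concern
positive order. A class can be attached to a symmetric, elliptic, odd and
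multigraded operator $P$ of order $k\le0$ by raising its order. Take the
multigrading to be parallel; if it has bounded derivatives, this is arranged by
averaging the connection over the finite group generated by $\gamma$ and the
$\gamma_j$. With $\Lambda=(1+\nabla^\ast\nabla)^{1-k}$, the operator
$\Lambda P\Lambda$ has order $4-3k$ and principal symbol $|\xi|^{4-4k}\sigma(P)$,
and it satisfies the hypotheses of Theorem~\ref{thm:module}. By
Proposition~\ref{prop:symbol} its class depends only on $\sigma(P)$.

\subsection*{Propagation}

Our argument gives no information about the decay of the kernel of $g(P)$ away
from the diagonal. It therefore does not recover the quasilocality results of
\cite[Section~7]{engel}, which are of independent interest in large scale index
theory. It shows that they are not needed to construct $[P]$.

\begin{thebibliography}{GMR19}

\bibitem[BJ83]{baaj_julg} S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de
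Kasparov et op\'erateurs non born\'es dans les $C^\ast$-modules hilbertiens},
C.~R. Acad. Sci. Paris S\'er.~I Math. \textbf{296} (1983), 875--878.

\bibitem[Eng15]{engel_index} A.~Engel, \emph{Index theory of uniform
pseudodifferential operators}, arXiv:1502.00494.

\bibitem[Eng18]{engel} A.~Engel, \emph{$K$-homology classes of elliptic uniform
pseudodifferential operators}, arXiv:1805.02736.

\bibitem[EL26]{engel_lyko} A.~Engel and M.~Lyko, \emph{Regular boundary
conditions and analytic $K$-homology}, arXiv:2610.02899.

\bibitem[Fri23]{fries} M.~Fries, \emph{Relative $K$-homology of higher-order
differential operators}, arXiv:2308.01977.

\bibitem[GM15]{gm} M.~Goffeng and B.~Mesland, \emph{Spectral triples and finite
summability on Cuntz--Krieger algebras}, Doc. Math. \textbf{20} (2015), 89--170.

\bibitem[GMR19]{gmr} M.~Goffeng, B.~Mesland and A.~Rennie, \emph{Untwisting
twisted spectral triples}, arXiv:1903.02463.

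\bibitem[Gre12]{grensing} M.~Grensing, \emph{Universal cycles and homological
invariants of locally convex algebras}, J. Funct. Anal. \textbf{263} (2012).

\bibitem[H\"or85]{hoermander} L.~H\"ormander, \emph{The Analysis of Linear
Partial Differential Operators III}, Springer, 1985.

\bibitem[Kaa25]{kaad} J.~Kaad, \emph{Spectral localizers in $KK$-theory},
arXiv:2508.08668.

\bibitem[Kat76]{kato} T.~Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.

\bibitem[Kor91]{kordyukov} Yu.~A. Kordyukov, \emph{$L^p$-theory of elliptic
differential operators on manifolds of bounded geometry}, Acta Appl. Math.
\textbf{23} (1991), 223--260.

\bibitem[Les05]{lesch} M.~Lesch, \emph{The uniqueness of the spectral flow on
spaces of unbounded self-adjoint Fredholm operators}, Contemp. Math.
\textbf{366} (2005), 193--224.

\bibitem[Lyk26]{lyko} M.~Lyko, \emph{Uniformly elliptic boundary value problems},
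arXiv:2602.22748.

\bibitem[SB26]{schulz_baldes} H.~Schulz-Baldes, \emph{Spectral localizer for
unbounded topological Hamiltonians}, arXiv:2610.34138.

\bibitem[Shu92]{shubin} M.~A. Shubin, \emph{Spectral theory of elliptic operators
on non-compact manifolds}, Ast\'erisque \textbf{207} (1992), 35--108.

\bibitem[\v{S}pa09]{spakula} J.~\v{S}pakula, \emph{Uniform $K$-homology theory},
J. Funct. Anal. \textbf{257} (2009), 88--121.

\bibitem[Wah09]{wahl} C.~Wahl, \emph{Homological index formulas for elliptic
operators over $C^\ast$-algebras}, New York J. Math. \textbf{15} (2009).

\end{thebibliography}

\end{document}
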